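# Low bond dimensions suffice for the Quantum Approximate Optimization Algorithm to reach the Parisi value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matrix product state simulations of the quantum approximate optimization algorithm (QAOA) find good solutions even when the bond dimension $D$ is far too small to represent the quantum state. The evidence for this has been numerical. We prove it for the Sherrington–Kirkpatrick model and for MaxCut on dense random graphs, as the number $n$ of qubits grows. With a random symmetry-breaking field of any fixed strength, the $D=1$ simulation with deterministic sampling comes within $\varepsilon$ of the optimal energy density. Its depth and angles depend neither on $n$ nor on the instance. At polynomial depth, one list of angles succeeds for every $D\le 2^{\delta n}$, and for the spin glass it suffices to fix one spin instead of adding a field. The proof has two parts: product-state QAOA can emulate every first-order message-passing algorithm, and a finely sliced simulation with subexponential $D$ follows the product-state dynamics.

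## I. Introduction

The QAOA [1] is a leading proposal for optimization on near-term quantum processors, so it matters which quantum resources it needs. Entanglement can be tested directly. One simulates the circuit with a matrix product state (MPS), caps the bond dimension $D$, and checks whether the solutions get worse. Sreedhar *et al.* [2] did this for MaxCut on Erdős–Rényi graphs and for Exact Cover 3, with up to 60 qubits. Small bond dimensions and a few tens of layers often gave optimal or nearly optimal solutions. They left open whether this persists on larger graphs. There is reason for doubt, since exact QAOA states cross a volume-law entanglement barrier [3], and at low depth the quality of the simulation is governed by $(\log D)/n$ [4].

Later work has concentrated on product states. The mean-field algorithm of Ref. [5] and the kicked tops of Ref. [6] outperform the QAOA numerically on the Sherrington–Kirkpatrick (SK) model, and the data of Ref. [6] extrapolate to the Parisi ground-state energy (see also Refs. [7,8]). On the rigorous side, Montanari's message-passing algorithm reaches that energy [9] under an assumption now proved by Lopatto [10] (for zero temperature, see Ref. [11]). A recent preprint proves that the exact QAOA reaches it too, without any field [12]. That theorem concerns the untruncated state. To our knowledge, no optimality guarantee was known for a truncated or mean-field QAOA.

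In this work, we prove that the truncated QAOA reaches the Parisi value with no entanglement at all, and also with every bond dimension up to $2^{\delta n}$. We compile message passing into QAOA angles, a plan that we understand to be close in spirit to Ref. [12], although we use no result from it. The construction borrows ensemble control from Li and Khaneja [13] and geometric-phase loops from Sørensen and Mølmer [14]. The analysis for $D>1$ adapts the conditioning argument of Raghavendra and Tan and of Brandão and Harrow [15]. A static comparison of MPSs and product states for quantum spin glasses, at polynomial bond dimension, appears in Ref. [16].

Section II defines the problems. Section III describes the simulation and reduces it to classical spin dynamics. Section IV gives the performance guarantees, Sec. V constructs the angles, and Sec. VI discusses the limits of the results. Technical proofs are in the appendices.

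## II. Quantum Approximate Optimization Algorithm

Let $J$ be a symmetric $n\times n$ matrix with zero diagonal. Its upper entries are independent and either Gaussian $\mathcal N(0,1/n)$, which is the SK model, or uniform on $\pm1/\sqrt n$. We maximize
$$E(s)=\tfrac12 s^TJs,\qquad s\in\{\pm1\}^n .$$
In both cases $\max_sE(s)/n$ converges in probability to the Parisi value $P_*\approx0.7632$ [17].

The cost and mixing Hamiltonians are
$$H_C=\sum_{i<j}J_{ij}Z_iZ_j+\lambda\sum_ih_iZ_i,\qquad H_B=\sum_iX_i .$$
The $h_i$ are absolute values of independent standard Gaussians, independent of $J$. The field only breaks symmetry, and solutions are always scored by $E$. Starting from $|+\rangle^{\otimes n}$, layer $k$ applies $e^{-i\beta_kH_B/2}e^{-i\gamma_kH_C/2}$.

The choice $\lambda=n^{-1/2}$ describes an SK instance with no added field. Indeed, fixing one of $n+1$ spins to $+1$ loses no generality and produces Gaussian fields of variance $1/n$. We make them positive by exchanging $|0\rangle$ and $|1\rangle$ on some sites. This preserves the initial state, the mixer and the law of $J$. These fields contribute only $O(\sqrt n)$ to the energy.

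For MaxCut, let $W$ be the adjacency matrix of $G(n,1/2)$, with edge set $\mathcal E$. We use the centered couplings $J_{ij}=(1-2W_{ij})/\sqrt n$, for which
$$\operatorname{cut}(s)=\frac{|\mathcal E|}{2}-\frac{(\sum_is_i)^2-n}{8}+\frac{\sqrt n}{4}E(s).\tag{1}$$

Throughout, "w.h.p." means with probability tending to one as $n\to\infty$, and $C$ denotes constants independent of $n$. Appendix A shows that w.h.p., for all $1\le k\le n$ and all index sets with $|A|,|S|\le k$, the submatrices of $J$ obey
$$\|J_{AS}\|\le\rho(k/n),\qquad \rho(x)=C\sqrt{x\log(e/x)} .\tag{2}$$
In particular $\|J\|\le L:=\rho(1)$, and changing $k$ spins changes $E$ by at most $2L\sqrt{kn}$.

## III. QAOA simulation with matrix product states

The simulation applies the gates one at a time, in an order that does not depend on the instance. After each two-qubit gate it visits every bond of the chain, keeps the $D$ largest Schmidt weights, and renormalizes. Gates between distant qubits are applied directly as matrix product operators.

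For $D=1$ this is exactly the SWAP-network simulation of Ref. [2], because a SWAP maps product states to product states. On a product state, the deterministic sequential sampling of Ref. [2] returns $s_i=\operatorname{sgn}\langle Z_i\rangle$.

### A. Product-state dynamics

A product state is a configuration $\mathbf r$ of unit Bloch vectors $r_i=(x_i,y_i,z_i)$. We use the distance
$$d(\mathbf r,\mathbf r')=\Big(\tfrac1n\sum_i|r_i-r_i'|^2\Big)^{1/2}$$
and the maps
$$\mathsf X_\beta:r_i\mapsto R_x(\beta)r_i,\qquad \mathsf F_\theta:r_i\mapsto R_z(\theta h_i)r_i,\qquad \mathsf K_\gamma:r_i\mapsto R_z\big(\gamma(Jz)_i\big)r_i ,$$
where $R_e(\theta)$ is the rotation by $\theta$ about the axis $e$. The first two maps are isometries, and the *kick* $\mathsf K_\gamma$ is $(1+L|\gamma|)$-Lipschitz.

The mean-field version of a cost layer is $\mathsf C_\gamma=\mathsf F_{\lambda\gamma}\mathsf K_\gamma$ [5]. It conserves $z$, so $\mathsf C_\gamma=(\mathsf C_{\gamma/M})^M$. We call this replacement *slicing*. Since $\mathsf X_\pi$ reverses $z$,
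$$\mathsf F_{2\lambda\gamma}=\mathsf X_\pi\mathsf C_{-\gamma}\mathsf X_\pi\mathsf C_\gamma,\qquad \mathsf K_\gamma=\mathsf F_{-\lambda\gamma}\mathsf C_\gamma .\tag{3}$$
The first identity, a spin echo, also holds for the exact unitaries up to a phase.

A *program* is a finite product of maps $\mathsf X,\mathsf F,\mathsf K$ with constant angles. It acts on the initial configuration $\mathbf e$, in which every $r_i=e_x$. By Eq. (3), every program can be written as a list of QAOA angles, some of them zero.

Truncation to $D=1$ differs from the mean-field map, but only at second order.

**Lemma 1.** W.h.p., for every $|\gamma|\le1/L$ and every $\mathbf r$, the $D=1$ simulation of one cost layer returns a configuration within distance $C\gamma^2$ of $\mathsf C_\gamma\mathbf r$.

The proof is in Appendix B.

### B. Subexponential bond dimensions

To compare an MPS with a configuration, we count the qubits that point the wrong way:
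$$N(\mathbf r)=\sum_iN_i,\qquad N_i=\tfrac12(1-r_i\cdot\boldsymbol\sigma_i),\qquad \boldsymbol\sigma_i=(X_i,Y_i,Z_i).$$
If qubit $i$ has Bloch vector $r_i'$, with $|r_i'|\le1$, then
$$|r_i'-r_i|^2\le2(1-r_i'\cdot r_i)=4\langle N_i\rangle .\tag{4}$$
In this subsection we assume Eq. (2) and take $D\le2^{\delta n}$ with $1/n\le\delta\le1$. Appendix C proves the next two lemmas.

**Lemma 2.** Let $\psi$ have bond dimension at most $D$. Let $U$ consist of one or two cost layers with angles $\pm\gamma$, together with any single-qubit gates. For every $\mathbf r$, the expectations of $N(\mathbf r)$ in $U\psi$ and in the simulated state differ by at most $Cn^4\gamma^2$.

**Lemma 3.** Let $O_i=a_i\cdot(\boldsymbol\sigma_i-r_i)$ and $O_i'=a_i'\cdot(\boldsymbol\sigma_i-r_i)$ with $|a_i|,|a_i'|\le1$. In every state of bond dimension at most $D$,
$$\Big|\sum_{i\ne j}J_{ij}\langle O_iO_j'\rangle\Big|\le C\big(\langle N(\mathbf r)\rangle+\delta^{1/20}n\big).$$

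**Theorem 1.** For any field and any angles, let $\mathbf r$ be the outcome of the mean-field dynamics and let $\Gamma=\sum_k|\gamma_k|$. The simulated state satisfies
$$\frac{\langle N(\mathbf r)\rangle}{n}\le Ce^{C\Gamma}\Big(\delta^{1/20}+n^3\sum_k\gamma_k^2\Big).$$

*Proof.* Let $\nu$ be the expectation of $N$ in the current simulated state, taken relative to the current mean-field configuration. Initially $\nu=0$, and mixers leave $\nu$ unchanged.

For a cost layer, put $\tilde Z_i=Z_i-z_i$ and $\tilde H=\sum_{i<j}J_{ij}\tilde Z_i\tilde Z_j$. Up to a constant,
$$H_C=\tilde H+\sum_i[(Jz)_i+\lambda h_i]Z_i .$$
The second term commutes with $\tilde H$, and its evolution carries $N(\mathbf r)$ to $N(\mathsf C_\gamma\mathbf r)$. Since $\|\tilde H\|\le2Ln$, Taylor's formula shows that the exact layer changes $\nu$ by
$$\tfrac\gamma2\langle i[\tilde H,N]\rangle+O(n^3\gamma^2),\qquad i[\tilde H,N]=\sum_{i\ne j}J_{ij}(x_iY_i-y_iX_i)\tilde Z_j .$$
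Lemma 3 applies with $a_i=e_z\times r_i$ and $a_j'=e_z$. Adding the truncation error from Lemma 2 gives
$$\nu_{\rm new}\le(1+C|\gamma|)\,\nu+C|\gamma|\delta^{1/20}n+Cn^4\gamma^2 .\tag{5}$$
Iterating this inequality proves the theorem. ∎

Slicing every layer into $n^4$ pieces reduces the last term of the theorem to at most $\Gamma^2/n$.

## IV. QAOA performances with restricted entanglement

### A. Performances for the spin glass

**Theorem 2.** Fix $\varepsilon>0$ and either law of the couplings.

(a) Let $D=1$ and let $\lambda>0$ be constant. There is a list of $p(\varepsilon,\lambda)$ pairs of angles, independent of $n$, $J$ and $h$, for which deterministic sampling returns $s$ with
$$E(s)\ge(P_*-\varepsilon)n\quad\text{w.h.p.}$$

(b) There are constants $\delta>0$ and $p_0$, depending only on $\varepsilon$, with the following property. For any $\lambda=\lambda_n\in(0,1]$ there is a list of at most $p_0n^4/\lambda^2$ pairs of angles, independent of $J$ and $h$, such that w.h.p., for every $D\le2^{\delta n}$, the string $s_i=\operatorname{sgn}\langle Z_i\rangle$ has $E(s)\ge(P_*-\varepsilon)n$. A computational-basis measurement gives a string of this quality with probability at least $1-\varepsilon$.

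With $\lambda=n^{-1/2}$, part (b) covers the SK model with one fixed spin and no added field, at depth $O(n^5)$. The theorem rests on the following statement, proved in Sec. V.

**Proposition 1.** For every $\eta>0$ there are a program $\mathsf P$ and strings $s^*=s^*(J,h)$ such that w.h.p.
$$E(s^*)\ge(P_*-\eta)n,\qquad \Big|\sum_is_i^*\Big|\le\eta n,\qquad d\big(\mathsf P\mathbf e,\,(s_i^*e_z)_i\big)\le\eta .$$

Together with Eq. (3), this already shows that the mean-field algorithm of Ref. [5], with its one fixed spin, attains $P_*$ at a depth independent of $n$. In that case some angles scale as $\sqrt n$.

*Proof of Theorem 2.* (a) Rewrite $\mathsf P$ using Eq. (3), and slice each cost layer into $M$ pieces. By Lemma 1 and the Lipschitz bound, the simulation ends within $C_{\mathsf P,\lambda}/M$ of $\mathsf P\mathbf e$. Choose a constant $M$ that makes this at most $\eta$.

(b) Write each $\mathsf K_\gamma$ in $\mathsf P$ as $\mathsf F_{-\lambda\gamma}\mathsf C_\gamma$, and slice $\mathsf C_\gamma$ into $n^4$ pieces. Equation (5) applies to these pieces.

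Implement each $\mathsf F_\theta$ by $M=\lceil n^4/\lambda^2\rceil$ echoes with cost angles $\pm\theta/(2\lambda M)$. An exact echo is a product of single-qubit rotations and leaves $\nu$ unchanged. By Lemma 2, the $M$ simulated echoes together increase $\nu$ by at most $Cn^4\theta^2/(\lambda^2M)\le C\theta^2$.

The final value is therefore $\nu\le C_{\mathsf P}(\delta^{1/20}n+1)$. Choose $\delta$ so that $4\nu\le\eta^2n$ for large $n$, and apply Eq. (4).

In both cases we have obtained $\sum_i(\langle Z_i\rangle-s_i^*)^2\le4\eta^2n$. The signs of the $\langle Z_i\rangle$ thus differ from $s^*$ on at most $4\eta^2n$ sites, which costs at most $4L\eta n$ in energy. A measured string differs from $s^*$ on at most $\eta n$ sites on average, and Markov's inequality applies. Taking $\eta$ small enough completes the proof. ∎

### B. Performances for MaxCut

By Eq. (1), the maximum cut of $G(n,1/2)$ is at most $|\mathcal E|/2+(P_*/4+o(1))n^{3/2}$ w.h.p. A random partition already has approximation ratio $1-o(1)$, so the meaningful test is the $n^{3/2}$ term.

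The deterministic outputs in Theorem 2 satisfy $|\sum_is_i|=O(\eta n)$. Flip any $O(\eta n)$ spins of the majority sign so that the partition is balanced. This changes $E$ by $O(\sqrt\eta\,n)$. For small $\eta$, Eq. (1) then gives, w.h.p.,
$$\operatorname{cut}(s)-\frac{|\mathcal E|}2\ \ge\ (1-\varepsilon)\Big(\max_{s'}\operatorname{cut}(s')-\frac{|\mathcal E|}2\Big).$$
This holds at constant depth for $D=1$, and at polynomial depth for all $D\le2^{\delta n}$.

### C. Entanglement in QAOA

Writing $Z_i=z_i+\tilde Z_i$ and using Eq. (4) and Lemma 3, we find
$$\Big|\Big\langle\sum_{i<j}J_{ij}Z_iZ_j\Big\rangle-E(z)\Big|\le C\big(\sqrt{n\nu}+\delta^{1/20}n\big).$$
Suppose that $\Gamma$ is bounded and each of finitely many layers is sliced into $n^4$ pieces. By Theorem 1, every $D=2^{o(n)}$ then gives the same energy density as the mean-field dynamics. This is consistent with the weak dependence on $D$ seen in Ref. [2] and the scaling with $(\log D)/n$ seen in Ref. [4].

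It also shows that symmetry breaking is necessary in this regime. For $\lambda=0$ the configuration $\mathbf e$ is a fixed point, so the simulated energy is $o(n)$. The exact zero-field QAOA already has energy density $1/\sqrt{4e}$ on the SK model at depth one [18]. Theorem 1 therefore cannot extend to all $D$, and this simulation needs $D=2^{\Omega(n)}$ to reproduce even that one layer.

## V. Construction of the QAOA angles

We now work only with the maps of Sec. III A. Configurations are understood as sequences in $n$ and may depend on $J$ and $h$.

A configuration $\mathbf r$ is *reachable* if, for every $\eta>0$, some program satisfies $d(\mathsf P\mathbf e,\mathbf r)\le\eta$ w.h.p. Limits of reachable configurations, in the same sense, are reachable. Programs are Lipschitz, so they preserve reachability. We call any operation that preserves reachability *allowed*. These closure properties let us take limits one at a time, without tracking how errors propagate.

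The law of $h_i$ has no atoms. Applying its distribution function and splitting the binary digits gives infinitely many independent uniform variables on $[0,1]$, all measurable functions of $h_i$. We call them the *seeds* of site $i$. A seed is *fresh* if it has not been used before.

### A. Selective rotations, kicks and shears

**Lemma 4.** For any measurable $R:(0,\infty)\to SO(3)$, the operation $r_i\mapsto R(h_i)r_i$ is allowed.

*Proof.* We follow Ref. [13]. The maps $\mathsf X$ and $\mathsf F$ have generators $L_x$ and $hL_z$. Their Lie algebra contains $hL_y$ and $h^2L_x$, and hence $h^{2k+1}L_y$ and $h^{2k+1}L_z$ for all $k\ge0$. By the Trotter product and commutator formulas, programs approximate the exponentials of its elements uniformly for $h$ in a compact interval.

Odd polynomials are dense in the continuous functions on any compact subinterval of $(0,\infty)$. By Lusin's theorem, we can thus approximate rotations about $y$ or $z$ by any measurable angle, outside a set of $h$ of arbitrarily small probability. Euler angles and the law of large numbers finish the proof. ∎

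Next, let $\chi_i=\pm1$ be a function of the seeds. Conjugating $\mathsf K_\gamma$ by $R_x(\pi)$ on the sites with $\chi_i=-1$ replaces $J_{ij}$ by $\chi_i\chi_jJ_{ij}$. All these kicks conserve $z$, so their coupling matrices add. This gives two further allowed operations.

* **Kick between disjoint seed-defined sets $A$ and $B$.** Set $\chi=u$ on $A$, $\chi=v$ on $B$ and $\chi=1$ elsewhere, and sum over $u,v=\pm1$ with weights $uv/4$. Only the couplings between $A$ and $B$ remain.
* **Kick within $B$ and within its complement $V$.** Average $\chi\equiv1$ with the pattern that is $-1$ on $B$ and $1$ on $V$. Only $J_{VV}$ and $J_{BB}$ remain.

Finally, we need nonlinear maps of a single spin. A *shear* is a map $r\mapsto R_e(g(e\cdot r))r$, where $e$ is a unit vector and $g$ is continuous. We obtain shears by using a small set of spins as a reservoir.

**Lemma 5.** Let $\omega_i$ be a seed, let $0<b<1$, and put $B=\{i:\omega_i<b\}$. Suppose that $\mathbf r$ is reachable and $r_j=e_x$ on $B$. Applying any one shear to all spins outside $B$ gives a reachable configuration.

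The proof is in Appendix D.

Products of shears can move finitely many distinct points arbitrarily close to any prescribed targets. To see this, perturb the targets so that they are distinct from each other and from the starting points. To move one point, choose a circle through it and its target that avoids the other points. A shear about the axis of that circle, with $g$ supported near its height, moves this point and fixes the others.

### B. Emulating message passing

A *first-order scheme* starts from vectors $u_i^0\in\mathbb R^k$ that are measurable functions of finitely many seeds of site $i$. It iterates
$$u^{t+1}=Jf_t(u^0,\dots,u^t),$$
where each $f_t$ is bounded, continuous, real-valued and applied site by site.

**Theorem 3.** For every first-order scheme, every $t$ and every continuous $G$ with values in the unit sphere, the configuration $r_i=G(u_i^0,\dots,u_i^t)$ is reachable.

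By closure, the conclusion for a given $t$ extends to functions that agree with a continuous one on all but an arbitrarily small fraction of the sites. This covers floors and signs whose argument is shifted by a fresh seed, since such an argument rarely lies near a jump.

*Proof.* We use induction on $t$, for all schemes at once. Fresh seeds may therefore be appended to $u^0$. The case $t=0$ is Lemma 4.

For the inductive step, write $\xi_i=(u_i^0,\dots,u_i^t)$, $f_i=f_t(\xi_i)$ and $v=Jf$. Fix $\eta>0$. We first encode the target $G(\xi_i,v_i)$ in one real number per site, and then compute that number with one kick.

*Encoding.* The $u_i^0$ are i.i.d., and the later iterates have norm $O(\sqrt n)$. So w.h.p. all but $\eta n$ of the pairs $(\xi_i,v_i)$ lie in a fixed compact set. With fresh seeds $\theta_i$ (a vector) and $\theta_i'$, put
$$a_i=\lfloor \xi_i/\Delta+\theta_i\rfloor,\qquad a_i'=\lfloor v_i/\Delta+\theta_i'\rfloor .$$
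For a small constant $\Delta$, the point $G(\Delta a_i,\Delta a_i')$ is within $\eta$ of the target on those sites, and $(a_i,a_i')$ ranges over a finite set.

Choose a bounded integer-valued function $\operatorname{code}(a)$ such that $\operatorname{code}(a)+a'$ is injective on this finite set. Define
$$k_i=\operatorname{code}(a_i)+\theta_i',\qquad c_i=k_i+v_i/\Delta .$$
On those sites the integer $\lfloor c_i\rfloor$ determines the approximate target, which we call $q_{\lfloor c_i\rfloor}$.

Let $\operatorname{eq}(\phi)=(\cos\phi,\sin\phi,0)$. Assign distinct angles $\phi_l\in[0,\pi]$ to the finitely many relevant integers $l$. Take a bounded Lipschitz function $g$ equal to $\phi_l$ on $[l+\eta,l+1-\eta]$. Take also a product of shears $\Phi$ that moves each $\operatorname{eq}(\phi_l)$ to within $\eta$ of $q_l$.

The fractional parts of the $c_i$ are independent and uniform. Hence w.h.p. the point $\Phi(\operatorname{eq}(g(c_i)))$ is within $2\eta$ of the target on all but $4\eta n$ sites. Since $\eta$ is arbitrary, it suffices to reach this configuration.

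*Computing.* Define $B$ as in Lemma 5 with a fresh seed, and let $V$ be its complement. In steps 1–4 the spins of $B$ are at $e_x$.

1. For small $\ell,\zeta>0$, the induction hypothesis provides the configuration whose spins in $V$ have azimuth $\ell k_i$ and height $z_i=\zeta f_i$.
2. Apply the kick with couplings $J_{VV}$ and $J_{BB}$ and angle $\ell/(\zeta\Delta)$. The set $B$ does not move, because $z_B=0$. On $V$ the azimuth becomes $\ell c_i^b$, where $c^b=k_V+J_{VV}f_V/\Delta$.
3. Let $\zeta\to0$ and apply $\mathsf X_{\pi/2}$. The spins in $V$ are now at $(\cos\ell c_i^b,\,0,\,\sin\ell c_i^b)$.
4. Apply the shear about $e_z$ with angle $g(z/\ell)$, and let $\ell\to0$. Since $\|c^b\|=O(\sqrt n)$, the limit is $\operatorname{eq}(g(c_i^b))$. Then apply $\Phi$.
5. Let $b\to0$. W.h.p. we have $|B|\le2bn$ and $\|c^b-c_V\|=\|J_{VB}f_B\|/\Delta=O(\sqrt{bn})$. The map $\Phi\circ\operatorname{eq}\circ g$ is uniformly continuous, so the limit is $\Phi(\operatorname{eq}(g(c_i)))$.

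Every step preserves reachability. ∎

### C. Reaching the Parisi value

We use one result from the literature. Appendix E explains how it is assembled.

**Proposition 2** [9,10,20]. For every $\eta>0$ there are a first-order scheme and a continuous function $m_i\in[-1,1]$ of $(u_i^0,\dots,u_i^t)$ such that $E(m)\ge(P_*-\eta)n$ w.h.p., for either law of the couplings.

*Proof of Proposition 1.* Take fresh seed signs $\chi_i$, and run the scheme of Proposition 2, with accuracy $\eta/2$, on $J'_{ij}=\chi_i\chi_jJ_{ij}$. The matrix $J'$ has the law of $J$ and is independent of $\chi$. After multiplying its messages and iterates by $\chi_i$, this is again a first-order scheme for $J$.

With fresh uniform variables $U_i\in[-1,1]$, set
$$s_i^*=\chi_i\operatorname{sgn}(m_i-U_i).$$
Given everything but $U$, the signs $\operatorname{sgn}(m_i-U_i)$ are independent with means $m_i$. So $E(s^*)$ has conditional mean $\frac12m^TJ'm$ and conditional variance at most $\|J'm\|^2+\|J'\|_F^2=O(n)$. This gives the energy bound.

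The $\chi_i$ are independent of these signs, so $\sum_is_i^*=o(n)$ in probability. Finally, Theorem 3 and the remark after it show that $(s_i^*e_z)_i$ is reachable. ∎

## VI. Conclusion

The numerical study of Ref. [2] suggested that deep QAOA circuits need little entanglement to optimize well. For the SK model and dense random MaxCut we have proved that, to leading order, they need none. Bond dimension one attains the Parisi value at constant depth. For finely sliced circuits of bounded total angle, no subexponential bond dimension changes the energy density.

The results have limits.

* We obtain nearly optimal energies, not exact ground states, and we give no explicit bound on $p(\varepsilon,\lambda)$. Our angles are not the smooth schedules used in practice, and the $1/p$ convergence reported in Ref. [6] remains unproved.
* For $D>1$ we need polynomial depth, we apply gates without truncated SWAPs, and we read out by marginals or measurement instead of the sequential rule.
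* For MaxCut we use the centered Hamiltonian with a symmetry-breaking field, followed by a balancing step.
* Sparse problems such as Exact Cover 3 are not covered.

## Appendix A: Properties of the coupling matrix

For fixed unit vectors $u,v$, the variable $u^TJv$ is sub-Gaussian with variance proxy $2/n$. The pairs of $k$-sparse unit vectors have a $1/4$-net of size at most $\binom nk^29^{2k}\le e^{Ck\log(en/k)}$. A union bound gives Eq. (2) for one $k$ with failure probability at most $e^{-k\log(en/k)}$. The sum of these probabilities over $k$ tends to zero.

For disjoint sets $A,B$ independent of $J$, the standard bound on sub-Gaussian sample covariance matrices [19, Theorem 4.6.1] gives, with probability at least $1-2e^{-|A|}$,
$$\Big\|J_{AB}J_{BA}-\frac{|B|}{n}I\Big\|\le C\sqrt{|A|/n}.\tag{A1}$$

Finally, let $\prec_j$ be the order in which qubit $j$ meets its partners in a cost layer. We claim that w.h.p., for all unit vectors $w$,
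$$\sum_j\max_k\Big|\sum_{i\succ_jk}w_iJ_{ij}\Big|\le C\sqrt n .\tag{A2}$$
Treat the upper and lower triangles of $J$ separately, so that the columns are independent. For fixed $w$, let $T_j$ be $\sqrt n$ times the $j$th maximum. The maximal Hoeffding inequality gives $\Pr(T_j>t)\le2e^{-t^2/2}$. Hence $\mathbb E\,e^{\sum_jT_j}\le C^n$, and $\sum_jT_j\le C'n$ except with probability $10^{-n}$. The left side of Eq. (A2) is a seminorm in $w$, so a $1/2$-net with $5^n$ points proves the claim.

## Appendix B: Truncation to product states

We prove Lemma 1. Consider the gate $e^{-i\theta Z_iZ_j/2}$ with $\theta=\gamma J_{ij}$, so that $|\theta|\le1$. In the reduced state of qubit $i$, it preserves $z_i$ and multiplies the transverse component, viewed as a complex number, by $\cos\theta+iz_j\sin\theta$. This factor differs from $e^{i\theta z_j}$ by at most $\theta^2$.

The reduced Bloch vector is nonzero, and keeping the leading Schmidt term normalizes it. The new $r_i$ is therefore within $2\theta^2$ of $R_z(\theta z_j)r_i$.

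Since $\sum_jJ_{ij}^2\le L^2$, these errors add up to at most $2L^2\gamma^2$ per qubit. In particular, the changes $\Delta z_{jk}$ of $z_j$ at the gates $(j,k)$ satisfy $\sum_k|\Delta z_{jk}|\le2L^2\gamma^2$. Apart from these errors, qubit $i$ is rotated about $e_z$ by
$$\gamma\big[(Jz)_i+\lambda h_i+\epsilon_i\big],\qquad \epsilon_i=\sum_jJ_{ij}\sum_{k\prec_ji}\Delta z_{jk},$$
where $z$ denotes the values at the start of the layer. For any unit vector $w$, Eq. (A2) gives
$$|w\cdot\epsilon|=\Big|\sum_{j,k}\Delta z_{jk}\sum_{i\succ_jk}w_iJ_{ij}\Big|\le C\gamma^2\sqrt n .$$
Thus $\|\epsilon\|\le C\gamma^2\sqrt n$, and the total distance is at most $C\gamma^2$. ∎

## Appendix C: Truncation to subexponential bond dimension

*Proof of Lemma 2.* Let $\theta_k$ be the angles of the two-qubit gates, and put $\Lambda=\sum_k|\theta_k|$. From $\|J\|_F\le L\sqrt n$ we get
$$\sum_k\theta_k^2\le Cn\gamma^2,\qquad \Lambda\le Cn^{3/2}|\gamma| .$$
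We may assume $n\theta_k^2\le1$ for all $k$. Otherwise the claim follows from $0\le N\le n$.

After gate $k$, the state is within $|\theta_k|/2$ of a state of bond dimension $D$. By the Eckart–Young theorem, the weight beyond the $D$ largest Schmidt values is at most $\theta_k^2/4$ at each bond.

Before renormalization, a truncation is a projection that can be taken to act on either side of its bond. It therefore increases no singular value at any other bond. Consequently, each of the fewer than $n$ truncations discards a relative weight $w\le\theta_k^2$.

The kept and discarded parts are orthogonal on both sides of the bond, so single-qubit observables have no cross terms between them. One truncation thus changes $\langle N(\mathbf r')\rangle$ by at most $nw$, for every $\mathbf r'$. It changes the state vector by $O(\sqrt w)$.

Let $U_{>k}$ be the exact product of the gates after gate $k$. Conjugation by a single-qubit gate maps an operator $N(\mathbf r')$ to another of the same form. Conjugation by a two-qubit gate changes it by $O(|\theta|)$ in norm. Hence
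$$U_{>k}^\dagger N(\mathbf r)U_{>k}=N(\mathbf r')+O(\Lambda)$$
for some $\mathbf r'$. The truncations after gate $k$ change the expectation of this operator by at most $n^2\theta_k^2+Cn\Lambda|\theta_k|$. Summing over $k$ telescopes to the difference in the lemma, and bounds it by $n^2\sum_k\theta_k^2+Cn\Lambda^2\le Cn^4\gamma^2$. ∎

*Proof of Lemma 3.* Bisect the chain repeatedly. Each pair of sites is separated exactly once, into sibling intervals $I$ and $I'$. At level $l$ there are at most $2^{l-1}$ sibling pairs, and Eq. (2) gives
$$\|J_{II'}\|\le\rho_l:=C\sqrt l\,2^{-l/2}.$$
For either ordering of a sibling pair, put $\Sigma=\sum_{i\in I,\,j\in I'}J_{ij}\langle O_iO_j'\rangle$. These observables commute. Measuring them gives outcomes $\tau_i\in[-2,2]$, with $\Sigma=\mathbb E\,\tau_I^TJ_{II'}\tau_{I'}$. Therefore
$$|\Sigma|\le4\rho_l\sqrt{|I||I'|}.\tag{C1}$$
We claim that also
$$|\Sigma|\le4\rho_l\sqrt{\langle N_I\rangle\langle N_{I'}\rangle}+C\delta^{1/6}n,\qquad N_I=\sum_{i\in I}N_i .\tag{C2}$$

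Let $k=\lceil\delta^{1/3}n\rceil$. If either interval has fewer than $k$ sites, Eq. (C1) implies Eq. (C2). Otherwise, draw uniformly random sequences of distinct sites $i_1,\dots,i_k\in I$ and $j_1,\dots,j_k\in I'$.

The bond between $I$ and $I'$ has rank at most $D$. By Holevo's bound, the mutual information between $\tau_I$ and $\tau_{I'}$ is at most $\delta n$. Applying the chain rule on both sides gives
$$\sum_{a,b=1}^k\mathcal I\big(\tau_{i_a}:\tau_{j_b}\,\big|\,\tau_{i_1},\dots,\tau_{i_{a-1}},\tau_{j_1},\dots,\tau_{j_{b-1}}\big)\le\delta n .$$
By averaging, some set $T\subset I\cup I'$ with $|T|<2k$ satisfies
$$\sum_{i\in I\setminus T,\ j\in I'\setminus T}\mathcal I(\tau_i:\tau_j\,|\,\tau_T)\le\frac{n^2}{k^2}\,\delta n\le\delta^{1/3}n .$$
We split $\Sigma$ into three contributions.

* The terms with an index in $T$ contribute at most $CL\sqrt{kn}\le C\delta^{1/6}n$.
* For the other terms, Pinsker's inequality bounds $\mathbb E\operatorname{Cov}(\tau_i,\tau_j|\tau_T)^2$ by a constant times the conditional mutual information. By Cauchy–Schwarz, the conditional covariances contribute at most $C\|J\|_F(\delta^{1/3}n)^{1/2}\le C\delta^{1/6}n$.
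* Apply Eq. (4) to the state conditioned on $\tau_T$, and average over $\tau_T$. This gives $\mathbb E\big(\mathbb E[\tau_i|\tau_T]\big)^2\le4\langle N_i\rangle$ for $i\notin T$. The products of conditional means thus contribute at most the first term of Eq. (C2).

This proves Eq. (C2). We use it on the levels with $2^l\le\delta^{-1/9}$. Since $\sum_l\rho_l<\infty$, these levels contribute at most $C\langle N\rangle+C\delta^{1/18}n$. On the deeper levels we use Eq. (C1). They contribute at most $Cn\sum_{2^l>\delta^{-1/9}}\rho_l\le C\delta^{1/20}n$. ∎

## Appendix D: Shears from a reservoir

We prove Lemma 5, first for the twist $r\mapsto R_z(\tau z)r$ with constant $\tau$. Let $V$ be the complement of $B$.

**One loop.** Take a seed-defined set $A\subset V$ and put $a=J_{BA}z_A$. The kick between $A$ and $B$ with angle $\alpha$ adds $\alpha J_{AB}z_B$ to the azimuths in $A$, and applies $R_z(\alpha a_j)$ to spin $j\in B$. Conjugating by $R_x(\pi/2)$ on $B$ gives a second kick, which adds $\alpha'J_{AB}y_B$ and applies $R_y(\alpha'a_j)$. Both kicks conserve $z_A$, and hence $a$.

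A *loop* alternates the two kicks with angles $\alpha,\alpha',-\alpha,-\alpha'$, where $|\alpha'|=|\alpha|$. It rotates spin $j$ by
$$R_y(-\alpha'a_j)R_z(-\alpha a_j)R_y(\alpha'a_j)R_z(\alpha a_j)=R_x(\alpha\alpha'a_j^2)+O(|\alpha a_j|^3).\tag{D1}$$
It adds $J_{AB}\vartheta$ to the azimuths in $A$, where
$$\vartheta_j=\alpha\big(z_j^{(1)}-z_j^{(2)}\big)+\alpha'\big(y_j^{(2)}-y_j^{(3)}\big)$$
and the superscripts count the kicks already applied. With $x_j$ the value at the start of the loop,
$$|\vartheta_j|\le2|\alpha\alpha'a_j|,\qquad \vartheta_j=2\alpha\alpha'a_jx_j+O(|\alpha|^3a_j^2).\tag{D2}$$

**Many loops.** Divide $[b,1]$ into $K$ equal intervals. Through the seed $\omega$ they define blocks $A_1,\dots,A_K$, each of size at most $n/K$ w.h.p. Put $\kappa=\tau/b$. For each block in turn, apply $M$ loops with $2M\alpha\alpha'=\kappa$. Let $a^k=J_{BA_k}z_{A_k}$, and let $\Theta^k$ be the sum of the vectors $\vartheta$ over the loops of block $k$.

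The exceptional set
$$S=\{j\in B:\max_k|a_j^k|>LK\}$$
has at most $n/K$ elements, because $\|a^k\|^2\le L^2|A_k|$.

For $j\notin S$, Eq. (D1) shows that spin $j$ stays within $O(M^{-1/2})$ of $e_x$ between loops, since $R_x$ fixes $e_x$. Equation (D2) then gives $\Theta_j^k=\kappa a_j^k+O(M^{-1/2})$. These error terms depend on $K$ and $\kappa$ but not on $n$.

For $j\in S$, Eq. (D2) still gives $|\Theta_j^k|\le|\kappa a_j^k|$. Using Eq. (2) twice,
$$\|J_{A_kS}(\Theta^k-\kappa a^k)_S\|\le2|\kappa|\,\rho(1/K)^2\sqrt{|A_k|}.$$
Combining this with Eq. (A1) and $|B|/n\to b$, we obtain
$$\|J_{A_kB}\Theta^k-\tau z_{A_k}\|\le C|\kappa|\big[K^{-1/2}+\rho(1/K)^2+o(1)\big]\sqrt{|A_k|}+O(M^{-1/2})\sqrt n .$$
Sum the squares over $k$, let $M\to\infty$, and then let $K\to\infty$. The spins in $V$ receive the twist and the spins in $B$ return to $e_x$, with error tending to zero in $d$.

**All shears.** Let $\mathcal G$ be the set of continuous maps of the sphere for which the conclusion of Lemma 5 holds. It is closed under composition and uniform limits, and it contains all rotations and twists. These are the flows $\dot r=\nabla F\times r$ of the Hamiltonians $F=x,y,z$ and $z^2$. By the product and commutator formulas, $\mathcal G$ contains the flow of every $F$ in the Poisson Lie algebra that they generate, taken modulo constants.

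This algebra is invariant under rotations. Hence, whenever it contains one nonzero spherical harmonic of degree $l$, it contains all harmonics of that degree. The bracket of $z^2$ with $\operatorname{Re}(x+iy)^l$ is a nonzero multiple of $z\operatorname{Im}(x+iy)^l$, which is harmonic of degree $l+1$. By induction the algebra contains every polynomial.

The flow of a polynomial in $e\cdot r$ is a shear with polynomial $g$, and every such shear arises in this way. The Weierstrass theorem gives all continuous $g$. ∎

## Appendix E: The message-passing input

Montanari [9, Secs. 2 and 3 and Theorem 2] constructs an approximate message-passing iteration for Gaussian couplings, with bounded Lipschitz nonlinearities and a number of steps independent of $n$. Its output, clipped to $[-1,1]^n$, has energy at least $(P_*-\eta)n$ w.h.p. He assumes that, at all sufficiently low temperatures, the Parisi measure has support $[0,q_*]$. Lopatto [10] proves this for every inverse temperature above one.

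The Onsager coefficients of this iteration converge in probability to constants [9, Sec. 2], and the diagonal of the Gaussian matrix used there has norm $o(1)$. By Lipschitz continuity, replacing the coefficients by their limits and deleting the diagonal changes the iterates by $o(\sqrt n)$. The Onsager terms are then sitewise functions of earlier iterates and can be absorbed into $f_t$. This proves Proposition 2 for Gaussian couplings.

Chen and Lam [20, Theorem 2.1] show that, for a Lipschitz iteration with an independent sub-Gaussian initialization, empirical averages of Lipschitz functions of the iterates are asymptotically the same for sub-Gaussian and Gaussian Wigner matrices. Append one more iterate, $Jm$. Since $|m_i|\le1$ and $\|Jm\|\le L\sqrt n$, clipping $Jm$ at a large constant approximates $E(m)/n$ by such an average. Proposition 2 therefore holds for couplings $\pm1/\sqrt n$ as well.
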